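# Isometric embedding into rectilinear space: polynomial in dimension three, NP-complete from dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every fixed $k$, the complexity of deciding whether a finite metric space embeds isometrically in $\ell_1^k$. The problem is polynomial for $k\le3$ and strongly NP-complete for $k\ge4$. We also show that $\ell_1^k$ has no finite order of congruence for any $k\ge3$.

## 1. Introduction

Let $\ell_1^k$ be $\mathbb R^k$ with the norm $\sum_i|x_i|$. All embeddings in this paper are isometric. We answer two questions from distance geometry; see [10, Chapter 11] for background.

1. For fixed $k$, how hard is it to decide whether a finite metric space embeds in $\ell_1^k$?
2. Is the *order of congruence* $c(k)$ finite? This is the least $c$ such that a space embeds in $\ell_1^k$ whenever all its subspaces with at most $c$ points do.

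**Previous results.** With unrestricted dimension, embeddability is NP-complete [1]. For the plane, Malitz and Malitz [14] proved that $c(2)$ is finite, and Bandelt and Chepoi [2] proved $c(2)=6$. Optimal $O(n^2)$ algorithms for the plane are due to Eppstein [13] and to Catusse, Chepoi and Vaxès [7].

In higher dimensions, the known lower bounds were $c(3)\ge10$ and $c(k)\ge k^2-1$ [2, 3]. Edmonds [11] proved that embeddability in $\ell_\infty^3$ is NP-complete and that $\ell_\infty^3$ has no finite order of congruence. The complexity for $\ell_1^3$ is recorded as open in [7]. To my knowledge, both questions were open for every fixed $k\ge3$.

**New results.**

**Theorem A.** *Whether a finite metric space with rational distances embeds in $\ell_1^3$ can be decided in polynomial time.*

**Theorem B.** *For every fixed $k\ge4$, embeddability in $\ell_1^k$ is NP-complete. This holds even if the input is given as a subset of $\ell_1^{k+1}$ with polynomially bounded integer coordinates.*

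**Theorem C.** *For every $N\ge8$ there are metrics $d_-$ and $d_+$ on $N+1$ points whose subspaces with at most $N-5$ points all embed in $\ell_1^3$, such that*

- *$d_-$ embeds in no $\ell_1^k$;*
- *$d_+$ embeds in $\ell_1^4$ but not in $\ell_1^3$.*

*In particular, $c(k)=\infty$ for every $k\ge3$.*

The exponent in Theorem A is large, and we do not optimize it.

**Approach.** Cabello, Eppstein and Klavžar [6], building on Eppstein [12], read an embedding of a graph as a cover of its cuts by paths in an auxiliary disjointness graph. They prove hardness by constructing graphs whose cuts are prescribed.

We also work with cuts, but a general metric no longer determines them. For Theorem C we prescribe which cuts may occur and let their weights transmit information. For Theorem A we show that only polynomially many cuts can occur. Then either polynomially many matching problems in the graph of [6] settle the question, or a dynamic program carrying one real number does. The use of heights and sliding extends an idea from the planar algorithms [7, 11].

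## 2. Cuts and chains

For $U\subseteq X$, the *cut* $\{U,X\setminus U\}$ defines a pseudometric $\delta(U)$, equal to $1$ on separated pairs and $0$ on the others. A *chain* is a family of cuts whose sides can be chosen to be nested.

The threshold sets of one coordinate of an embedding form a chain. Conversely, a weighted chain defines a coordinate. Thus $d$ embeds in $\ell_1^k$ if and only if it is a nonnegative combination of cuts from $k$ chains [3].

**Lemma 1** (after [6, 12]). *Given $m$ nontrivial cuts, the least number of chains covering them can be computed in polynomial time.*

*Proof.* Form the graph on the $2m$ sides in which disjoint sides of different cuts are adjacent. A chain $U_1\subset U_2\subset\cdots$ gives the matching that pairs $U_i$ with $X\setminus U_{i+1}$. Conversely, add all complementary pairs to a matching. Along each component, every second set strictly increases, so the component is a path and gives a chain. The answer is therefore $m$ minus the size of a maximum matching. ∎

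We say that $q$ is *between* $p$ and $r$ if $d(p,q)+d(q,r)=d(p,r)$. Then $q$ is between them in each coordinate of every embedding.

## 3. Proof of Theorem C

On $X=\{0,\dots,N\}$ define
$$T_i=\{i,\dots,N\},\quad S_i=\{i-1\}\cup T_{i+1},\quad L_i=\{i-1\}\cup T_{i+2},\quad R_i=\{i-1,i\}\cup T_{i+2},$$
and
$$d_\pm=2\sum_{i=2}^{N-1}\delta(T_i)+2\sum_{i=2}^{N-2}\bigl(\delta(L_i)+\delta(R_i)\bigr)\pm\delta(S_3).$$
Since $T_{i-1}\supset R_i\supset L_i\supset T_{i+2}$, the sets $T_i,L_i,R_i$ form three chains. In particular, $d_+$ embeds in $\ell_1^4$.

**Small subspaces.** For $2\le i\le N-2$,
$$\delta(S_i)+\delta(R_i)+\delta(T_i)+\delta(T_{i+2})=\delta(S_{i+1})+\delta(L_i)+\delta(T_{i-1})+\delta(T_{i+1}).$$
Indeed, these eight sets agree outside $\{i-1,i,i+1\}$. On that triple, the left side induces the four even subsets and the right side the four odd subsets. So each pair meeting the triple is separated twice on each side.

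Let $3\le j\le N-2$. The sets $S_j$ and $T_{j-1}$ agree on $X\setminus\{j\}$. Summing the identity over $3\le i<j$ therefore gives, on $X\setminus\{j\}$,
$$\delta(S_3)=\sum_{i=3}^{j-1}\bigl(\delta(L_i)-\delta(R_i)\bigr)+\delta(T_2)+\delta(T_4)-\delta(T_{j+1}).$$
After substituting this in $d_\pm$, all coefficients remain positive. Hence $X\setminus\{j\}$ embeds in $\ell_1^3$. Every set of at most $N-5$ points omits such a $j$. Since $N-5\ge3$ and the cuts separate all pairs, this also shows that $d_\pm$ are metrics.

**The whole space.** Suppose $d_\pm=\sum_U\mu_U\delta(U)$, where $\mu\ge0$ and the sets $U$ are nonempty and omit $0$. The total weight of sets containing $i$ but not $j$ is
$$\beta(i,j)=\tfrac12\bigl(d_\pm(i,j)+d_\pm(0,i)-d_\pm(0,j)\bigr).$$
By the definition of $d_\pm$, this vanishes if $j\ge i+3$ or $j=N$. So only the following sets can have positive weight: $T_i$ for $1\le i\le N$, $S_i$ for $2\le i\le N-1$, and $L_i,R_i$ for $2\le i\le N-2$. Call their weights $t_i,s_i,l_i,r_i$.

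Evaluating $\beta(i-1,i+1)$ gives $l_i+r_i=4$. Evaluating $\beta(i-1,i)$ gives
$$s_2+l_2=2,\qquad s_i+l_i+r_{i-1}=4\pm[i=3]\quad(3\le i\le N-2),\qquad s_{N-1}+r_{N-2}=2.$$
Summing, we get $\sum_i s_i=\pm1$. This is impossible for $d_-$.

For $d_+$, the equations $d_+(0,1)=d_+(N-1,N)=4$ force $s_2=s_{N-1}=0$. Thus $l_2=2$, and $l_i=3-(s_3+\dots+s_i)$ for $i\ge3$. All $l_i$ and $r_i$ are therefore positive, and so is some $s_j$ with $3\le j\le N-2$.

The distinct sets $S_j,L_{j-1},R_j$ have equal size. Add $R_{j+1}$ if $j<N-2$, and $L_{j-2}$ otherwise. This gives four pairwise incomparable sets of positive weight. All contain $N$ and omit $0$, so at least four chains are needed. ∎

## 4. Proof of Theorem B

The problem is in NP: guess the order of the points in each coordinate and solve a linear program.

It suffices to treat $k=4$, because $X$ embeds in $\ell_1^k$ if and only if $X\times\{0,1\}$, with the sum metric, embeds in $\ell_1^{k+1}$. For the nontrivial direction, betweenness forces $\{(p,0),(q,1)\}$ and $\{(p,1),(q,0)\}$ to take the same pair of values in each coordinate. A coordinate separating $(p,0)$ from $(p,1)$ is therefore constant on $X\times\{0\}$ and can be dropped.

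### The source problem

A *labelling* of an edge-weighted graph $H$ is a map $\tau:V(H)\to\mathbb R$ with $|\tau_u-\tau_v|=w_{uv}$ on all edges. Deciding its existence is Saxe's problem [15]. We need a bounded version.

Given a graph $G$, join a new root to each vertex by a path with weights $1,1$. Replace each edge of $G$ by a path with weights $1,3$. If the root has label $0$, these paths say exactly that the vertices of $G$ have labels in $\{0,\pm2\}$ and that adjacent vertices have different labels. So the resulting graph $H$ has a labelling if and only if $G$ is 3-colourable. In that case it has one with $|\tau|\le3$.

### The construction

Write $\ell_1^4$ with coordinates $(s,t;s',t')$ and norm $\max(|s|,|t|)+\max(|s'|,|t'|)$. Here $s,t=x_1\pm x_2$ and $s',t'=x_3\pm x_4$.

For each vertex $v$ of $H$, take pairs of points $\{a_i,b_i\}$ for $1\le i\le2\deg v$, called *rungs*. Assign the even rungs bijectively to the edges at $v$. For each edge $uv$, take three more points $p,q,r$.

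Each point belongs to one *column*, which gives its local position $(s,t)$, and one *row*, which gives $(s',t')$. The positions depend on an arbitrary map $\tau:V(H)\to[-3,3]$.

- **Column of vertex $v$:** $a_i=(8i,\,5+(-1)^i\tau_v)$ and $b_i=(8i,\,-5-(-1)^i\tau_v)$.
- **Column of edge $uv$:** $p=(0,0)$, $q=(0,12-2\tau_u)$, $r=(0,12-2\tau_v)$.
- **Row of an odd rung of $v$:** $a_i=(0,0)$ and $b_i=(0,12+2\tau_v)$.
- **Row of edge $uv$**, whose assigned rungs are $\{a,b\}$ at $u$ and $\{a',b'\}$ at $v$:

| | $a$ | $b$ | $q$ | $p$ | $r$ | $a'$ | $b'$ |
|---|---|---|---|---|---|---|---|
| $s'$ | $-20$ | $-20$ | $-10$ | $0$ | $10$ | $20$ | $20$ |
| $t'$ | $2\tau_u$ | $24$ | $24+2\tau_u$ | $0$ | $24+2\tau_v$ | $2\tau_v$ | $24$ |

Number the columns and the rows from $1$ to $m$, allowing empty ones, and put $M=100|V(H)|$. Add the offset $(2j-1)M$ to $s$ in column $j$ and to $s'$ in row $j$. Finally, add the points
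$$o_j=(2jM,0;2jM,0)\quad(0\le j\le m),\qquad e=(2mM,0;0,0),\qquad f=(0,0;2mM,0).$$

The first-factor distance equals $|\Delta s|$ unless the two points share a column. The same holds for the second factor and rows. For a pair sharing only a column, the first-factor distance is also $|\Delta s|$, except that it is $10$ for $a_i,b_{i\pm1}$. For a pair sharing only a row, the second-factor distance is $|\Delta s'|$, except that it is $24$ for $aq,bp,a'r,b'p$.

The pairs sharing both a row and a column have total distance $22$ (odd rungs), $34$ (even rungs), $36$ ($pq$ and $pr$), and $20+2|\tau_u-\tau_v|$ ($qr$). Only the last value depends on $\tau$.

Define $d$ by these distances, but with $d(q,r)=20+2w_{uv}$. A labelling with $|\tau|\le3$ then gives an embedding of $d$ in $\ell_1^4$.

Moreover, $d$ always embeds in $\ell_1^5$. Take $\tau=0$ and replace the first factor by $\ell_1^3$, sending local position $(s,t)$ with offset $\sigma$ to
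$$\tfrac\sigma3(1,1,1)+\bigl(\tfrac{s+t}2,\tfrac{s-t}2,0\bigr).$$
The points $o_j,e,f$ have local position $0$. For each point $r$, use $(6-w_{uv},-6,w_{uv})$ as the second summand instead. Points with different offsets are coordinatewise comparable in this factor, so all distances are as required. Scaling by $6$ gives polynomially bounded integer coordinates.

### From an embedding to a labelling

Suppose $d$ embeds in $\ell_1^4$. Every point is between $o_0$ and $o_m$, and also between $e$ and $f$. So both pairs attain the two extreme values of each coordinate. Put $o_0$ at the origin and make all coordinates nonnegative. Say that a coordinate has type 1 if $e$ attains its maximum, and type 2 otherwise.

We have $d(o_0,\cdot)=s+s'$ and $d(e,\cdot)=2mM-s+s'$. It follows that the type 1 coordinates sum to $s$ and the type 2 coordinates sum to $s'$. Split $d=d_1+d_2$ by type. Then $d_1\ge|\Delta s|$ and $d_2\ge|\Delta s'|$, with equality for pairs containing some $o_j$.

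By the triangle inequality through a suitable $o_j$, we get $d_1=|\Delta s|$ across columns and $d_2=|\Delta s'|$ across rows. Hence $d_1$ and $d_2$ have their intended values on every pair that does not share both a row and a column.

Since $d_1(a_1,b_2)=10>8$ and $d_2(b,p)=24>20$, each type has at least two coordinates, and hence exactly two. Let $t$ and $t'$ be their differences. Then $d_1=\max(|\Delta s|,|\Delta t|)$, and likewise for $d_2$.

We use the following fact about real numbers:

> If $|\alpha-\gamma'|=|\alpha'-\gamma|=C$, $|\alpha-\alpha'|<C$ and $|\gamma-\gamma'|<C$, then $|\alpha-\gamma|+|\alpha'-\gamma'|=2C$.

Indeed, $\alpha-\gamma'$ and $\alpha'-\gamma$ differ by less than $2C$, so they are equal, say to $C$. Then $\alpha-\gamma$ and $\alpha'-\gamma'$ are positive and sum to $2C$.

Apply this to consecutive rungs of $v$, with $C=10$. Their $d_1$-lengths sum to $20$ and lie in $[2,18]$. So all even rungs of $v$ have a common $d_1$-length $10+2\tau_v$, where $|\tau_v|\le4$.

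In the row of $uv$ we now have $d_2(a,b)=24-2\tau_u$. The fact with $C=24$ gives $|t'_p-t'_q|=24+2\tau_u\ge16$. Therefore $|t_p-t_q|=12-2\tau_u\ge4$. The same holds for $r$, with $\tau_v$.

Since $d_1(q,r)\le6$ and $d_2(q,r)\le26$, the points $q$ and $r$ lie on the same side of $p$ in both $t$ and $t'$. Thus $d_1(q,r)=2|\tau_u-\tau_v|$ and $d_2(q,r)=20$. This gives $|\tau_u-\tau_v|=w_{uv}$, so $\tau$ is a labelling. ∎

## 5. Proof of Theorem A: reduction to known heights

Let $n=|X|$. The algorithm tries polynomially many guesses, and each branch accepts only if an embedding exists. To show that some branch accepts, fix an embedding and identify $X$ with its image.

The coordinates are called $x,y,z$. We write $p\le q$ or $p<q$ if the inequality holds in all three coordinates. Points are *comparable* if $p\le q$ or $q\le p$. The *height* of $p$ is $h(p)=p_x+p_y+p_z$.

**Lemma 2.** *In polynomial time we can list a family containing every threshold set of every embedding in $\ell_1^3$.*

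*Proof.* Call $U$ a *halfspace* if both $U$ and its complement are closed under betweenness. Threshold sets are halfspaces.

By the Erdős–Szekeres theorem, applied twice, any $17$ points of $\ell_1^3$ contain three that are monotone in all coordinates. Halfspaces cannot shatter such a triple. By the Sauer–Shelah lemma, an embeddable space on at most $n$ points has at most $\sum_{i\le16}\binom ni$ halfspaces.

Halfspaces restrict to halfspaces, so we can list them by adding one point at a time. We reject if the bound is exceeded. ∎

Call a set *simple* if it is a Boolean combination of a bounded number of threshold sets. By Lemma 2, we may guess a bounded number of points and simple sets.

A set of *landmarks* is a set $E\subseteq X$ containing a minimum and a maximum point for each coordinate. The intervals between consecutive distinct landmark values of a coordinate are its *slabs*. Each slab induces a nontrivial cut of $E$. A *zone* is the set of all slabs that induce the same cut. It has at most one slab per coordinate.

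**Lemma 3.** *Either there are at most seven landmarks for which every zone has at most two slabs, or, after reflecting and translating the embedding, $h$ can be guessed on all of $X$.*

*Proof.* Start with a set $E$ of at most six landmarks, and suppose that some zone has three slabs. After reflections, $E$ splits into nonempty sets $E^-$ and $E^+$ with $E^-<E^+$. So the graph of pairs $e<e'$ on $E$ is connected.

If $p\le q$, then $h(q)-h(p)=d(p,q)$. Thus, if every point is comparable with a landmark, guessing these comparabilities determines $h$ up to a constant.

Otherwise, add to $E$ a point $p$ incomparable with all landmarks. The cut of a three-slab zone of $E\cup\{p\}$ would separate some pair $e<e'$ in $E$. The same side would then be lower in all three coordinates, making $p$ comparable with a landmark. So there is no such zone. ∎

**Proposition 4.** *In the first case of Lemma 3, an embedding can be found in polynomial time.*

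*Proof.* The landmarks divide their bounding box into boundedly many *cells*, each a product of open slabs and landmark values. Guess which points lie in each cell, and guess a minimum and a maximum point of each nonempty cell in each coordinate.

Treat the coordinates of these points and of the landmarks as real parameters. Call a quantity *known* if we can write down a piecewise affine function of the parameters, with boundedly many pieces, that is correct at their true values.

For a zone $Z$, let $\pi_Z(p)$ be obtained by keeping the coordinates of $Z$ and clamping each to its slab. Put $d_Z(p,q)=\|\pi_Z(p)-\pi_Z(q)\|_1$, so that $d=\sum_Zd_Z$. We show that every $d_Z$ is known.

On a cell, the vector $(d(p,e))_{e\in E}$ is affine in $p$. The coefficient of each varying coordinate is the $\pm1$ vector of the cut induced by its slab. Up to three pairwise nonproportional $\pm1$ vectors are linearly independent. So all coordinates of $p$ are known unless two slabs of its cell form a zone $Z$. In that case we say that $p$ *floats* in $Z$.

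Orient the two axes of such a zone so that the same side of $E$ is lower in both. If $p$ floats in $Z$ and $\pi_Z(p)=(p_1,p_2)$, then $p_1+p_2$ is known. So is $\pi_{Z'}(p)$ for every $Z'\ne Z$.

If neither $p$ nor $q$ floats in $Z$, then $d_Z(p,q)$ is known. If both do, we obtain it by subtracting the other zones from $d(p,q)$.

Suppose that only $p$ floats in $Z$. The cell of $q$ maps into one side of the rectangle of $Z$. By symmetry, assume this is the bottom side, where the second coordinate is $0$. Writing $\alpha^+=\max(\alpha,0)$, we have
$$d_Z(p,q)=p_1+p_2-q_1+2(q_1-p_1)^+.$$
Let $q^*$ be the guessed point that maximizes $q_1$ in this cell. Its coordinates are parameters, so $d_Z(p,q^*)$ is known by subtraction. Hence $(q_1^*-p_1)^+$ is known, and so is
$$(q_1-p_1)^+=\bigl((q_1^*-p_1)^+-(q_1^*-q_1)\bigr)^+.$$

We now use a theorem of Bandelt and Dress [4]. Suppose that $\rho$ is a positive combination of a family of nontrivial cuts, and that the family splits no four points two against two in all three ways. Then a nontrivial cut $\{U,X\setminus U\}$ belongs to the family if and only if
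$$\rho(p,p')+\rho(q,q')<\max\{\rho(p,q)+\rho(p',q'),\ \rho(p,q')+\rho(p',q)\}$$
for all $p,p'\in U$ and $q,q'\notin U$, not necessarily distinct. This applies to $d_Z$, which comes from at most two chains.

These inequalities are decided by an arrangement of polynomially many hyperplanes in the parameter space, whose dimension is bounded. For each face of the arrangement, collect the halfspaces that pass the test for some zone. Use Lemma 1 to check whether three chains cover them, and linear programming to check whether $d$ is a nonnegative combination of them. The face containing the true parameters passes both checks. ∎

## 6. Proof of Theorem A: known heights

From now on $h:X\to\mathbb Q$ is given, and an *embedding* must also respect heights. Put
$$\beta(p,q)=\tfrac12\bigl(d(p,q)+h(p)-h(q)\bigr).$$
For a map respecting heights, the distance between $p$ and $q$ is correct exactly when $\beta(p,q)=\sum_i(p_i-q_i)^+$.

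Scale so that $h$ and $\beta$ are integral. Let $P_m$ be the set of signed sums of at most $m$ of their values, including $0$. For fixed $m$ it has polynomial size.

For an embedded set $S$, write $\bigvee S$ and $\bigwedge S$ for its coordinatewise maximum and minimum. Put $J(S)=h(\bigvee S)$.

### 6.1 Cyclic triples

A triple $(a,b,c)$ of pairwise incomparable points is *cyclic* if, after some permutation of the axes,
$$c_x\le a_x\le b_x,\qquad a_y\le b_y\le c_y,\qquad b_z\le c_z\le a_z.\tag{1}$$
No coordinate is constant on such a triple. The six differences in (1) are its *gaps*, and it is *strict* if all gaps are positive. Its *median* is $(a_x,b_y,c_z)$. The *middle coordinates* of $a,b,c$ are $x,y,z$, respectively. Statements below also hold after shifting $(a,b,c)$ and $(x,y,z)$ cyclically.

We have
$$b_x-c_x=\beta(b,c),\qquad b_x-a_x=J(a,b,c)-h(a)-\beta(c,a).$$
Thus $J$ and the order of the axes determine a cyclic triple up to translation. Also, **if some gap lies in $P_2$, then $J\in P_5$.**

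Any three embedded points satisfy
$$J(a,b,c)-h(a\wedge b\wedge c)=\beta(a,b)+\beta(b,c)+\beta(c,a).\tag{2}$$
If two of them already attain the maximum, or the minimum, in every coordinate, it follows that $J\in P_5$. Otherwise each point is strictly largest in one coordinate and strictly smallest in another. Hence a nonempty set of at most three points with $J\notin P_5$ is a strict cyclic triple.

Call a cyclic triple *free* if $J\notin P_7$.

**Lemma 5.** *Let $(a,b,c)$ be cyclic with $J\notin P_5$, and let $m$ be its median. If an embedded point $p$ has $p_y\le b_y$ and $p_z\ge c_z$, then $(p,b,c)$ is a strict cyclic triple. Consequently, every embedded point satisfies $p<m$, satisfies $p>m$, or can replace a member of the triple in this way.*

*Proof.* If $p_x\ge b_x$, then $c_y-b_y=\beta(c,p)-\beta(b,p)$. If $p_x\le c_x$, then $c_z-b_z=\beta(p,b)-\beta(p,c)$. No gap lies in $P_2$, so $c_x<p_x<b_x$. Now $\beta(c,p)=c_y-p_y$ and $\beta(p,b)=p_z-b_z$. For the same reason, $p_y\ne b_y$ and $p_z\ne c_z$.

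For the last statement, suppose that none of the three cyclic versions of the hypothesis holds. Then $p_i\le m_i$ implies strict inequality in the next coordinate. So $p<m$ or $p>m$. ∎

In an embedded set, two strict triples satisfying (1) with the same axes are *adjacent* if they differ in one position. In that case
$$J(p,b,c)-J(a,b,c)=p_z-a_z=\beta(p,b)-\beta(a,b)\in P_2.\tag{3}$$
A *class* is a connected component under adjacency. It is *free* if all its triples are free.

**Lemma 6.** *Let $W$ be the union of a free class in an embedded set $M$.*

1. *Each point of $W$ has a well-defined middle coordinate. If $p,q\in W$ have different middle coordinates $i,j$, then $(p_i-q_i)(p_j-q_j)>0$.*
2. *Each point of $M\setminus W$ is strictly below all medians of the class, or strictly above all of them.*
3. *Adding $t$ to the middle coordinate of every point of $W$ preserves distances in $W$, for all $t$ in the maximal interval around $0$ on which $J(K)-t\notin P_7$ for every triple $K$ of the class.*

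*Proof.* First, two triples satisfying (1) with $J\notin P_5$ cannot share a point in different positions. By symmetry, they would be $(p,b,c)$ and $(a',p,c')$. Since $b_z<p_z<c'_z$ and $b_x>p_x>a'_x$, Lemma 5 makes $(a',b,c')$ strictly cyclic. So $b_y<c'_y$. Also $c'_x<p_x$, so Lemma 5 makes $(p,b,c')$ strictly cyclic. This gives $c'_z<p_z$, a contradiction.

Now let $(a,b,c)$ and $(a',b',c')$ be any free triples satisfying (1), with medians $m$ and $m'$. We claim that $(a_x-b'_x)(a_y-b'_y)>0$.

If $b'$ can replace a member of the first triple, then by (3) and the previous paragraph it replaces $b$, and the claim follows. The same applies if $a$ can replace a member of the second triple. If $b'>m$ or $a<m'$, both differences are negative. In the remaining case, $b'<m$ and $a>m'$, both are positive. This proves part 1.

Part 2 follows from Lemma 5, since the medians of adjacent triples share two coordinates.

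For part 3, translate by $(-t,0,0)$ to restore heights. Each $J(K)$ then decreases by $t$. Distances are unchanged as long as the inequalities in part 1 hold weakly. At the first time one of them became an equality, we would still have an embedding in which all the triples satisfy (1) and are free. This contradicts the claim above. ∎

We call the motion in part 3 *sliding*.

### 6.2 Decomposition into pieces

A point $p$ is *far above* $S$ if it is at least $\bigvee S$ in two coordinates, strictly in at least one of them. Define *far below* symmetrically.

The *closure* of a cyclic triple in an embedded set $M$ is obtained by repeatedly adding points of $M$ that are neither far above nor far below the current set. The order does not matter, since a point far from a set is far from its subsets. Adjacent triples have the same closure.

**Lemma 7.** *From the positions of a cyclic triple, the positions of all points of its closure can be computed in polynomial time.*

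*Proof.* Let $S$ be a set occurring in the closure process. Suppose that $u\ne v$ in $\mathbb R^3$ have equal heights and equal distances to each point of $S$. We show that both are far from $S$.

By symmetry, assume $u_x\le v_x$, $u_y\le v_y$ and $u_z>v_z$. Let $\lambda_i(e)$ be the length of the part of the segment between $u_i$ and $v_i$ that lies below $e_i$. Equal distance from $e$ means
$$\lambda_z(e)=\lambda_x(e)+\lambda_y(e).\tag{4}$$

The initial triple has points $a,b$ attaining its maximum and minimum in $z$, with $a_x\le b_x$ and $a_y\le b_y$. By (4), $\lambda_z(a)\le\lambda_z(b)$. Since $a_z>b_z$, the segment $[v_z,u_z]$ lies weakly above or weakly below the whole triple. By symmetry, assume it lies above. Then all $\lambda_i$ vanish on the triple.

Each added point exceeds the current maximum in at most one coordinate. At most one of its $\lambda_i$ can therefore be positive, and (4) makes them all zero. So all $\lambda_i$ vanish on $S$, which means that $u$ and $v$ are far above $S$.

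The algorithm repeatedly places any point whose height and distances to the placed points have a unique solution. This is a piecewise linear problem in three variables. Each step increases the common denominator by at most a constant factor. ∎

We call this procedure *reconstruction*. An embedded set is a *piece* if it is a single point, the closure of a non-free cyclic triple, or the union of a free class.

**Lemma 8.** *For any $W\subseteq X$ we can compute polynomially many affine lines of maps $W\to\mathbb R^3$ that contain, up to translation, every embedding making $W$ a piece.*

*Proof.* Singletons are trivial. For the second kind of piece, reconstruct from every triple, every order of the axes and every value $J\in P_7$. This gives single maps, which we regard as degenerate lines.

For a free class, slide with increasing $t$ until some triple reaches a value $\pi\in P_7$. This must happen, because some gaps decrease. By (3), the values of $J$ in the class differ by integers. So the sliding interval includes the times when this triple has $J=\pi+\frac13$ and $J=\pi+\frac23$. Its closure is $W$, so reconstruction at these two values determines the line. Try all triples, orders of the axes and values $\pi$. ∎

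Write $p\prec q$ if $p_i\le q_i$ in at least two coordinates and $q\not\le p$.

**Lemma 9.** *Every embedding of $X$ has a partition into pieces $W_1,\dots,W_m$ such that $p\prec q$ whenever $p$ is in an earlier piece than $q$, and every prefix $W_1\cup\dots\cup W_j$ is simple.*

*Proof.* We split sets $I$ recursively, starting with $I=X$.

*No cyclic triple.* Order $I$ by each coordinate, breaking ties lexicographically. Form the majority tournament of these three orders. In a directed triangle, each order would reverse exactly one arc, and these arcs would be distinct. The three points would then form a cyclic triple. So if $I$ has no cyclic triple, the tournament is transitive, and it orders $I$ into singletons as required.

*Splitting.* Otherwise, choose a cyclic triple $K$ whose closure in $I$ is maximal under inclusion.

- If $K$ belongs to a free class in $I$, let $S$ be the union of the class. Let $\mathrm{Lo}(S)$ and $\mathrm{Hi}(S)$ be the sets of points of $X$ strictly below, respectively strictly above, all its medians.
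- If not, let $S$ be the closure of $K$, which is also the closure of a non-free triple. Let $\mathrm{Lo}(S)$ and $\mathrm{Hi}(S)$ be the sets of points of $X$ far below, respectively far above, $S$.

Split $I$ into $I\cap\mathrm{Lo}(S)$, $S$ and $I\cap\mathrm{Hi}(S)$, in this order. Recurse on the first and last sets.

The required relations $\prec$ are immediate, with one exception. In the second case, we must rule out that a point $q\in I$ far below $S$ exceeds a point $p\in I$ far above $S$ in two coordinates, say $y$ and $z$.

In neither of these coordinates can $p$ be weakly above $S$ while $q$ is weakly below it. So, after possibly exchanging $y$ and $z$, all $s\in S$ satisfy
$$q_x\le s_x\le p_x,\qquad s_y\le p_y<q_y,\qquad p_z<q_z\le s_z.$$
Choose $s\in K$ with largest $z$. Since the points of $K$ are pairwise incomparable and no coordinate is constant on $K$, the triple $(s,p,q)$ is cyclic. Every point of $K$ is at most $s\vee p\vee q$, so none is far above this triple. A point of $K$ far below it would be at most $s$ and different from $s$, which is impossible. Hence the closure of $(s,p,q)$ contains $S\cup\{p,q\}$, contradicting maximality.

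*Simplicity.* The sets $\mathrm{Lo}(S)$ and $\mathrm{Hi}(S)$ are simple. Each point of $\mathrm{Hi}(S)$ strictly exceeds some point of $S$ in two coordinates, so it comes after $S$ in the final order. Similarly, all of $\mathrm{Lo}(S)$ comes before $S$.

Each $I$ in the recursion consists of the points between two previously created pieces $S_1$ and $S_2$. Thus $I=\mathrm{Hi}(S_1)\cap\mathrm{Lo}(S_2)$, omitting a factor at either end of the order. So $I$ and its piece $S$ are simple, with a bound independent of the recursion depth.

Now consider $p\notin S$. If $p$ is strictly smaller than a point of $K$ in two coordinates, it comes before $S$. If it is strictly larger in two, it comes after $S$. Otherwise it shares a coordinate value with each point of $K$. Since no coordinate is constant on $K$, such a point lies on one of at most $27$ axis-parallel lines. Each prefix meets each of these lines in an initial segment. Hence the prefixes just before and just after $S$ are simple.

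Every remaining prefix is obtained from one of these, or from the empty set, by adding an initial segment of the tournament on a set $I$ without cyclic triples. That segment is defined by coordinate comparisons with its last point, so it is simple too. ∎

### 6.3 States and their values

A *state* is a pair $(L,u)$, where $L\subseteq X$ and $u:L\to(P_1)^3$. A *realization* consists of an embedding of $L$ and a point $r\in\mathbb R^3$ such that
$$(p-r)^+=u(p)\quad\text{for all }p\in L,$$
with positive parts taken coordinatewise. Later points will be placed above $r$. The *value* of the realization is $h(r)$.

Let $T(L,u)$ be the set of all values. It is closed, being a finite union of projections of polyhedra. The next lemma implies that it has only polynomially many components.

**Lemma 10.** *We can compute in polynomial time a finite set $C(L)$ with the following property. If $\tau\in T(L,u)\setminus C(L)$, then $\tau+t\in T(L,u)$ for all sufficiently small $t>0$.*

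*Proof.* **The set $C(L)$.** For nonempty $A,B\subseteq L$ with at most three points each, let $\omega(A,B)$ be the maximum of $J(B)-J(A)$ over all embeddings of $A\cup B$. It is computable by boundedly many linear programs. If some such union has no embedding, then $T(L,u)$ is empty and there is nothing to prove.

Regard $\omega$ as arc weights. Let $D(A,B)$ be the least weight of a walk from $A$ to $B$ with at most $n$ steps. Every embedding of $L$ satisfies $J(B)-J(A)\le D(A,B)$. Equality holds if there is such a walk whose steps are all *tight*, meaning that they attain $\omega$ in this embedding.

Let $C_0$ consist of $P_7$ and all values $J(A)$ of triples placed by a reconstruction in $L$ that starts with $J\in P_7$. Define the sumset
$$C(L)=C_0+P_9+\{D(A,B):A,B\}.$$

**Peeling a realization.** Fix a realization of value $\tau\notin C(L)$, and put $(M_1,r_1)=(L,r)$. We construct pairs $(M_j,r_j)$ such that all entries of $(p-r_j)^+$, for $p\in M_j$, lie in $P_1$.

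Stop if there is a coordinate in which no point of $M_j$ exceeds $r_j$. Otherwise choose $A_j\subseteq M_j$ with at most three points and $\bigvee A_j=\bigvee M_j>r_j$. Then
$$J(A_j)-h(r_j)\in P_3.\tag{5}$$
Stop also if $J(A_j)\in C_0$.

If we have not stopped, $A_j$ is a free triple. Its class in $M_j$ is free, since otherwise $A_j$ would be reconstructed from a non-free triple. Let $W_j$ be the union of the class, and put
$$M_{j+1}=M_j\setminus W_j,\qquad r_{j+1}=\textstyle\bigwedge W_j.$$
We establish four facts.

**(a)** *Every median of the class is strictly below $r_j$.* If a triple $(a,b,c)$ had $a_x\ge(r_j)_x$, its gap $b_x-a_x$ would lie in $P_2$. In particular, $r_{j+1}<r_j$.

**(b)** *Every point of $M_{j+1}$ is strictly below all medians of the class.* Otherwise, by Lemma 6, some $p\in M_j$ is strictly above the median of $A_j$. Since $p\le\bigvee A_j$, this gives $J(A_j)=h(p)+\sum_{a\in A_j}\beta(a,p)\in P_4$, a contradiction.

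By (b), a point $p\in M_{j+1}$ exceeds any $q\in W_j$ in at most one coordinate. So each positive entry of $(p-r_{j+1})^+$ equals some $\beta(p,q)$, and the construction can continue.

**(c)** *The class contains a triple $B_j$ with $\bigwedge B_j=r_{j+1}$, and there is a tight walk from $B_j$ to $A_j$ with at most $|W_j|-3$ steps.*

Start at $A_j$. If the current triple $(a,b,c)$ is adjacent to some $(p,b,c)$ with $p_y<a_y$, move to such a triple with least $p_y$. Allow the analogous moves in the other two positions. Each point enters at most once. Let $B_j$ be the triple at which no move is possible.

Throughout, no $q\in M_j$ has both $q_y<a_y$ and $q_z>a_z$. This holds initially because $a_z$ is maximal. It is preserved by Lemma 5 and the choice of the least $p_y$. Hence each move has $p_z\le a_z$.

For $v\in\{b,c\}$, every embedding of the four points satisfies
$$J(a,b,c)-J(p,b,c)\le\tfrac12\bigl(d(a,p)+d(a,v)-d(p,v)\bigr),$$
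because the right side is the distance from $a$ to the box spanned by $p$ and $v$. In our embedding, choose $v=b$ if $p_x\le a_x$, and $v=c$ otherwise. Both sides then equal $a_z-p_z$. So the reverse of each move is tight.

It remains to check the minimum. Write $B_j=(a,b,c)$, with median $m$. By Lemma 5 and the absence of moves, each $p\in M_j$ satisfies $p<m$ or $p\ge\bigwedge B_j$. Suppose some triple of the class contains a point $p<m$, and take the first such triple on a path from $B_j$. By symmetry it is $(p,b',c')$, with $c'\ge\bigwedge B_j$. Then $p_x>c'_x\ge c_x$ but $p_z<c_z$, contradicting Lemma 6(1).

**(d)** *If we do not stop at stage $j+1$, the step from $A_{j+1}$ to $B_j$ is tight.*

Let $k^i$ be the point of $A_{j+1}$ largest in coordinate $i$, and let $l^i$ be the point of $B_j$ smallest in coordinate $i$. Then $k^i_i>l^i_i$. By (a) at stage $j+1$ and (b) at stage $j$, no other coordinate of a point of $A_{j+1}$ exceeds that of a point of $B_j$. Thus $\beta(k^i,l^{i'})>0$ exactly when $i=i'$.

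Now take any embedding of these six points. In a coordinate where $k^i$ exceeds $l^i$, the values satisfy $k^{i'}\le l^i<k^i\le l^{i'}$ for $i'\ne i$. So the three pairs use one coordinate each, and
$$J(A_{j+1})-h\bigl(\textstyle\bigwedge B_j\bigr)=\sum_i\beta(k^i,l^i).$$
By (2), $J(B_j)-J(A_{j+1})$ is the same in all embeddings. This proves (d).

**Conclusion.** Suppose we stop at stage $j$ because $J(A_j)\in C_0$. If $j=1$, then (5) gives $\tau\in C(L)$. If $j>1$, then (c) and (d) give $J(A_1)-J(B_{j-1})=D(B_{j-1},A_1)$. By (2) and (5), we have $J(B_{j-1})-J(A_j)\in P_6$ and $\tau-J(A_1)\in P_3$. Again $\tau\in C(L)$, a contradiction.

So we stop because no point of $M_j$ exceeds $r_j$ in some coordinate. Subtract a small $t>0$ from that coordinate on $M_j$, and from the middle coordinate of every point of $W_1,\dots,W_{j-1}$. All heights decrease by $t$. Distances inside each of these sets are preserved, by Lemma 6(3).

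By (a), every lowered coordinate of a point $p\in M_l$ was at most the corresponding coordinate of $r_l$. So $(p-r_l)^+$ is unchanged, for every $l\le j$.

For $p\in M_{l+1}$ and $q\in W_l$, consider $\sum_i(p_i-q_i)^+$. The term in the middle coordinate of $q$ stays zero by (b). The other terms are unchanged because $q\ge r_{l+1}$. Hence all distances are preserved.

Finally, translate the points and $r$ by $(t,0,0)$. This restores the heights and gives a realization of value $\tau+t$. ∎

Let $\bar\tau$ be the least element of $C(L)\cup\{\infty\}$ that is at least $\tau$. Since $T(L,u)$ is closed, Lemma 10 gives
$$\tau\in T(L,u)\quad\Longrightarrow\quad[\tau,\bar\tau]\cap\mathbb R\subseteq T(L,u).\tag{6}$$

### 6.4 The dynamic program

**States.** Given an embedding of $X$, let $L_j$ be the prefixes from Lemma 9. Put $r_j=\bigwedge(X\setminus L_j)$ for $j<m$, and $r_m=\bigvee X$.

For $j<m$, let $l^i\notin L_j$ attain coordinate $i$ of $r_j$. For $p\in L_j$ we have $p\prec l^i$. So entry $i$ of $(p-r_j)^+$ equals $\beta(p,l^i)$ on a threshold set and is zero elsewhere. Each of these states is therefore described by a simple set, three points and three threshold sets.

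By Lemma 2, we can list polynomially many states that include all of them, together with the empty state and $(X,0)$.

**Transitions.** Consider listed states $(L,u)$ and $(L',u')$ with $L\subsetneq L'$, and put $W=L'\setminus L$. A *transition* consists of points $r\le r'$ and an embedding of $W$ that lies, up to translation, on a line from Lemma 8.

Write $\hat p=r+u(p)$ for $p\in L$, and $\hat p=p$ for $p\in W$. We require:

- $q\ge r$ for all $q\in W$;
- $\sum_i(\hat p_i-q_i)^+=\beta(p,q)$ for all $p\in L$ and $q\in W$;
- $(\hat p-r')^+=u'(p)$ for all $p\in L'$.

The transition leads from the value $h(r)$ to the value $h(r')$.

If $h(r)\in T(L,u)$, translate a realization of that value so that its reference point is $r$. This preserves heights and gives $\hat p=p\vee r$. Since $W$ and $r'$ lie above $r$, the conditions remain true with $p$ in place of $\hat p$. Hence $h(r')\in T(L',u')$.

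The conditions are piecewise linear in a bounded number of real variables. So the image of an interval under all transitions between two states is a union of closed intervals, computable in polynomial time from a hyperplane arrangement.

**Algorithm.** Assign $\mathbb R$ to the empty state, and process the other states in order of increasing $|L|$. Give each state the union of the images of the sets already computed. Then add $[\tau,\bar\tau]\cap\mathbb R$ for every $\tau$ in this union. Accept if the set for $(X,0)$ is nonempty.

By (6) and induction, every computed set is contained in $T(L,u)$. So acceptance implies that an embedding exists. Conversely, Lemmas 8 and 9 turn any embedding into a sequence of transitions, so the algorithm accepts.

Each stored set has at most $|C(L)|+1$ components. Each finite endpoint either belongs to $C(L)$ or is an affine function of at most one earlier endpoint, with coefficients of polynomial bit length. A sequence has at most $n$ transitions, so all bit lengths remain polynomial.

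Together with Lemma 3 and Proposition 4, this proves Theorem A. ∎
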